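\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[CLT in R\'enyi divergence for bosonic states]{Central limit theorem in R\'enyi divergence for bosonic quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a centered state of finitely many bosonic modes with finite second moments. Let $\rho_n$ be its $n$-fold quantum convolution, and let $\tau$ be the Gaussian state with the same covariance. For every $1<\alpha\le\infty$, we determine exactly when the sandwiched R\'enyi divergence $D_\alpha(\rho_n\|\tau)$ tends to zero. For finite $\alpha$, the divergence must be finite for some $n$, and away from the origin the Laplace transform of $\rho$ must lie strictly below that of $\tau$ heated by the factor $\alpha/(\alpha-1)$. We also find the exact rate and its constant. For $\alpha=\infty$, the criterion consists of finiteness, a sub-Gaussian condition, a curvature condition, and a decoherence condition.

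This extends the Cushen--Hudson central limit theorem from trace distance and relative entropy to all R\'enyi orders above one. For classical densities, the first three conditions at $\alpha=\infty$ suffice, by a theorem of Bobkov and G\"otze. For quantum states they imply instead that $D_\infty(\rho_n\|\tau)$ converges to the logarithm of a positive integer, and every positive integer occurs.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and preliminary tools}

\section{Introduction}

\subsection{Background}
Let $R=(x_1,p_1,\dots,x_m,p_m)$ be the position and momentum operators on $L^2(\R^m)$. They satisfy $[R_a,R_b]=i\Omega_{ab}$, where $\Omega=\bigoplus_{j=1}^m\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\rho$ be a density operator with zero first moments and finite covariance matrix $V$, so that $t\cdot Vt=\Tr\rho(t\cdot R)^2$. Its characteristic function is $\chi(\xi)=\Tr\rho e^{i\xi\cdot R}$. When $n$ copies of $\rho$ enter a balanced interferometer, the output with quadratures $(R^{(1)}+\dots+R^{(n)})/\sqrt n$ is in the state $\rho_n=\rho^{\boxplus n}$ whose characteristic function is $\chi(\xi/\sqrt n)^n$. The quantum central limit theorem (CLT) of Cushen and Hudson \cite{CH71} says that $\rho_n$ converges weakly to the centered Gaussian state $\tau$ with covariance $V$.

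Becker, Datta, Lami and Rouz\'e \cite{BDLR21} obtained rates of convergence in Hilbert--Schmidt norm, trace norm and relative entropy. Beigi and Mehrabi \cite{BM23}, and then Beigi, Goodarzi and Mehrabi \cite{BGM24} under essentially minimal moment assumptions, proved the optimal rates $O(n^{-1/2})$ in trace norm and $O(n^{-1})$ in relative entropy. Later work includes the monotonicity of entropy along the sequence $\rho_n$ \cite{BM25} and a CLT for bosonic channels \cite{MLW26}.

The sandwiched R\'enyi divergences \cite{MDSFT13,WWY14} of order $\alpha>1$ give stronger modes of convergence. Put $\beta=\alpha/(\alpha-1)$, with $\beta=1$ when $\alpha=\infty$. One defines
\begin{equation}\label{eq:def}
D_\alpha(\rho_n\|\tau)=\beta\log\|T_n\|_\alpha,\qquad\text{where}\quad \rho_n=\tau^{1/(2\beta)}\,T_n\,\tau^{1/(2\beta)}
\end{equation}
and $\|\cdot\|_\alpha$ is the Schatten norm. The divergence is infinite if no bounded $T_n$ exists. These divergences determine the strong converse exponent in hypothesis testing; see \cite{Mos23} for the definition and this fact in infinite dimension. The endpoint is the max-relative entropy, and $D_\infty(\rho_n\|\tau)\to0$ means that
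$$
\rho_n\le(1+o(1))\,\tau .
$$
This bounds the probability of every measurement outcome, however rare, by $1+o(1)$ times its Gaussian probability.

For random variables with densities, Barron's entropic CLT \cite{Bar86} was extended to $1<\alpha<\infty$ by Bobkov, Chistyakov and G\"otze \cite{BCG19}, and to $\alpha=\infty$ by Bobkov and G\"otze \cite{BG25}. Both papers give necessary and sufficient conditions. Fu and Li \cite{FL26} did the same for lattice distributions. As far as we know, the corresponding problem for the Cushen--Hudson theorem has been open for every $\alpha>1$. We solve it for all these orders and any number of modes.

\subsection{Main results}
A Gaussian unitary that acts linearly on $R$ commutes with convolution and preserves $D_\alpha$. By Williamson's theorem we may therefore take $\tau$ to be a product of thermal states. If one factor is the vacuum, then that mode is in the vacuum for every $\rho_n$ and can be deleted; see \cite[Section 2]{BGM24}. So there is no loss in assuming, as we do throughout, that
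$$
\tau=\bigotimes_{j=1}^m(1-e^{-\theta_j})e^{-\theta_jN_j},\qquad 0<\theta_j<\infty,
$$
where $N_j$ is the number operator of the $j$-th mode. For $\beta\ge1$, the state proportional to $\tau^{1/\beta}$ has covariance
$$
V_\beta=\bigoplus_{j=1}^m\frac12\coth\Big(\frac{\theta_j}{2\beta}\Big)\Id_2,\qquad V_1=V.
$$
For $t\in\R^{2m}$, write
$$
L(t)=\Tr\rho e^{t\cdot R}\in(0,\infty],\qquad \psi_\beta(t)=L(t)e^{-t\cdot V_\beta t/2}.
$$
We show in Section \ref{sec:tilt} that $L$ extends to an entire function on $\C^{2m}$ as soon as some $\psi_\beta$ is bounded. Let $W(z)=e^{i\Omega z\cdot R}$ be the displacement by $z\in\R^{2m}$, and put $X[z]=W(z)XW(z)^*$. The eigenvalue of $\tau$ on the Fock vector $|k\ra$, $k\in\mathbb Z_{\ge0}^m$, is denoted by $\tau_k$.

\begin{thm}\label{thm:finite}
Let $1<\alpha<\infty$ and $\beta=\alpha/(\alpha-1)$. Then $D_\alpha(\rho_n\|\tau)\to0$ if and only if
\begin{enumerate}
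\item $D_\alpha(\rho_{n_0}\|\tau)<\infty$ for some $n_0$, and
\item $L(t)<e^{t\cdot V_\beta t/2}$ for all $t\in\R^{2m}\setminus\{0\}$.
\end{enumerate}
Given \textup{(2)}, condition \textup{(1)} holds if and only if $\int\psi_\beta(t)^p\,dt<\infty$ for some $0<p<\infty$.

Suppose that these conditions hold and $\rho\ne\tau$. Let $Q_\nu$, homogeneous of degree $\nu\ge3$, be the first nonzero term in the Taylor series of $\log L(t)-t\cdot Vt/2$, and let $\Delta=Q_\nu(\partial_z)\tau[z]\big|_{z=0}$. Then
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}n^{\nu-2}D_\alpha(\rho_n\|\tau)=\frac\beta2\sum_{k,l}|\la k|\Delta|l\ra|^2\,\frac{\tau_l^{-1/\beta}-\tau_k^{-1/\beta}}{\tau_k^{1/\alpha}-\tau_l^{1/\alpha}}\in(0,\infty),
\end{equation}
where the quotient is read as $(\alpha-1)/\tau_k$ when $\tau_k=\tau_l$.
\end{thm}

For infinite order, put $\psi=\psi_1$ and $A=-\log\psi$, and let $A''$ be the Hessian of $A$. When $\psi\le1$, define the \emph{coherence function}
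\begin{equation}\label{eq:Gamma}
\Gamma(s,t)=\Big|L\Big(\frac{s+t}2+i\Omega V(t-s)\Big)\Big|\,e^{-s\cdot Vt/2},\qquad s,t\in\R^{2m}.
\end{equation}
We shall see that $\Gamma(s,t)^2\le\psi(s)\psi(t)\le1$. The \emph{coherence number} $\kappa$ is the supremum of the integers $q$ for which there are $q$ sequences $(t_j^1)_j,\dots,(t_j^q)_j$ in $\R^{2m}$ such that, as $j\to\infty$,
\begin{equation}\label{eq:kappa}
|t^a_j-t^b_j|\to\infty\quad(a\ne b),\qquad \Gamma(t_j^a,t_j^b)\to1\quad(\text{all }a,b).
\end{equation}
Since $\Gamma(0,0)=1$, we have $\kappa\ge1$.

\begin{thm}\label{thm:infinite}
We have $D_\infty(\rho_n\|\tau)\to0$ if and only if the following four conditions hold:
\begin{align}
&D_\infty(\rho_{n_0}\|\tau)<\infty\ \text{ for some }n_0;\tag{F}\label{F}\\
&L(t)\le e^{t\cdot Vt/2}\ \text{ for all }t\in\R^{2m};\tag{SG}\label{SG}\\
&A''(t_j)\to0\ \text{ whenever }A(t_j)\to0;\tag{C}\label{C}\\
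&\limsup_{|s-t|\to\infty}\Gamma(s,t)<1.\tag{D}\label{D}
\end{align}
Under \eqref{F}, \eqref{SG} and \eqref{C} alone, $\kappa$ is finite and
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}D_\infty(\rho_n\|\tau)=\inf_{n\ge1}D_\infty(\rho_n\|\tau)=\log\kappa .
\end{equation}
\end{thm}

The last theorem shows that \eqref{D} cannot be dropped, and that all values allowed by \eqref{eq:limit} are attained.

\begin{thm}\label{thm:example}
For every integer $q\ge1$ there is a centered one-mode state $\rho$ such that $D_\infty(\rho\|\tau)<\infty$, $L(t)<e^{t\cdot Vt/2}$ for all $t\neq0$, condition \eqref{C} holds, and
$$
\lim_{n\to\infty}D_\infty(\rho_n\|\tau)=\log q .
$$
\end{thm}

\begin{rmk}
(1) The matrix $V_\beta-V$ is positive definite for $\beta>1$ and tends to zero as $\beta\downarrow1$. Hence, by Theorem \ref{thm:finite}, the CLT holds for all finite orders at once if and only if \eqref{SG} holds. No finiteness assumption is needed for this statement.

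(2) Suppose that \eqref{SG} holds and some power of $\psi$ is integrable. By Lemma \ref{lem:integrable} below, \eqref{F} holds and $\psi$ vanishes at infinity, so \eqref{D} holds too. In this case $D_\infty(\rho_n\|\tau)\to0$ if and only if $A''$ vanishes at every zero of $A$. For example, the one-mode Fock state $\rho=|k\ra\la k|$ with $k\ge1$ has
$$
\psi(t)=e^{-ky}\sum_{i=0}^k\binom ki\frac{y^i}{i!}<1\qquad\text{for } y=|t|^2/2>0,
$$
and $A''(0)=0$. Thus $\rho_n\le(1+o(1))\tau$ for every Fock state.

(3) For the states in Theorem \ref{thm:example}, the distribution of each quadrature $t\cdot R$, $t\ne0$, satisfies the conditions of \cite[Theorem 2.1]{BG25} after normalization. So each quadrature obeys the classical CLT of infinite order, although the quantum CLT of infinite order fails when $q\ge2$.
\end{rmk}

\subsection{Proof strategies}
Both proofs start from the fact that an exponential tilt of a thermal state is a displacement of it. With $\sigma=\tau^{1/\beta}$ and an explicit invertible matrix $G$, this gives
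\begin{equation}\label{eq:symbol}
\psi_\beta(t/\sqrt n)^n=\Tr T_n\,\sigma[Gt].
\end{equation}

\subsubsection{Proof strategy of Theorem \ref{thm:finite}}
Integrating \eqref{eq:symbol} over all $t$ computes $\Tr T_n$, and integrating over large $t$ bounds the part of $T_n$ with many photons. As $T_n$ is positive, this upgrades the convergence of its matrix elements to convergence in trace norm, which dominates every Schatten norm. The same bound lets us truncate at $O(\log n)$ photons, where an Edgeworth expansion gives \eqref{eq:rate}. In the other direction, uniform convexity turns the convergence of the divergence into norm convergence of $T_n$. Then \eqref{eq:symbol} forces $\psi_\beta(t)^n\to0$ for each $t\neq0$.

\subsubsection{Proof strategy of Theorem \ref{thm:infinite}}
Here the limit of $T_n$ is the identity, so the trace gives no useful bound. Using complex tilts, we identify $\|T_n\|_\infty$ with the norm of an integral operator with kernel $n^{2m}K(\zeta,\eta)^n$, where $K$ is a fixed positive definite kernel and $|K|\le1$. The curvature condition shows that this operator has norm at most $1+o(1)$ on each ball of fixed radius, uniformly in the center. For large $n$, two points interact only if $|K(\zeta,\eta)|$ is close to one, and a set of mutually interacting points is covered by $\kappa$ balls. A partition of unity adapted to $K$ then gives the upper bound $\kappa+o(1)$. A Gram matrix gives the matching lower bound.

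\subsection{Comparison with related works}
\subsubsection{Finite order}
For a classical density with variance $V$, the criterion in \cite{BCG19} consists of finiteness and the bound $L(t)<e^{\beta Vt^2/2}$ for $t\ne0$. Since $x\coth x$ increases on $(0,\infty)$, we have $V_\beta<\beta V$. The quantum threshold is therefore strictly smaller, and the ratio of the two tends to one at high temperature. The matrix $V_\beta$ also governs the divergence between two Gaussian states \cite{SLW18}. The Hilbert--Schmidt expansion in Section \ref{sec:bulk} follows the method of \cite{BDLR21,BGM24}. The Jensen argument in Lemma \ref{lem:integrable} goes back to Berezin \cite{Ber72}; see also \cite{Wer84}. Our use of uniform convexity to obtain the strict inequality is an operator form of the H\"older stability argument of \cite{FL26}.

\subsubsection{Infinite order}
Conditions \eqref{F}, \eqref{SG} and \eqref{C} are the analogues of those in \cite{BG25}, where exponential tilting is also the main tool. For lattice distributions, Fu and Li \cite{FL26} found a further condition, whose failure gives the asymptotic lower bound $\log2$. Their condition concerns a bounded range of frequencies. Lemma \ref{lem:decay} shows that in our setting separation on bounded ranges is automatic, so \eqref{D} involves only arbitrarily distant points. The example in Section \ref{sec:example} uses a device from \cite[Theorem 1.3]{FL26}: remote bumps at quadratically spaced positions, with weights increasing to the critical value. Our bumps are coherent superpositions. The representation in Section \ref{sec:kernel} is that of Araki and Woods \cite{AW63}, written in Bargmann's form \cite{Bar61}. The partition argument is a variant of IMS localization \cite[Chapter 3]{CFKS87}.

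\subsection{Notations}
\begin{itemize}
\item The dot product is bilinear, also on $\C^{2m}$.
\item $a_j=(x_j+ip_j)/\sqrt2$, $N_j=a_j^*a_j$, $N=\sum_jN_j$, and $|k|=\sum_jk_j$.
\item $\cS_p$ is the Schatten class, and $\la X,Y\ra=\Tr X^*Y$ on $\cS_2$. Bounded operators act on $\cS_2$ by left multiplication, which preserves their norm.
\item For the value of $\beta\ge1$ under consideration,
$$
\sigma=\tau^{1/\beta},\qquad G=\big(V_\beta^2-\tfrac14\Id\big)^{1/2},\qquad \ell(t)=\tfrac12t+i\Omega V_\beta t .
$$
\item $c$ and $C$ are positive constants that do not depend on $n$ and may change from line to line.
\end{itemize}

\section{Preliminaries}

\subsection{Weyl operators}
The following facts are standard \cite{Fol89,Wer84}. The unitaries $W(z)$ are strongly continuous in $z$, and
$$
W(z)^*RW(z)=R+z,\qquad e^{i\xi\cdot R}e^{i\xi'\cdot R}=e^{-i\xi\cdot\Omega\xi'/2}e^{i(\xi+\xi')\cdot R}.
$$
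For $z\ne0$ the operator $W(z)$ has no eigenvector, and $W(z)\to0$ weakly as $|z|\to\infty$. In particular $\Tr T\sigma[z]\to0$ as $|z|\to\infty$ for every compact $T$. For $X\in\cS_1$,
\begin{equation}\label{eq:orth}
\int_{\R^{2m}}X[z]\,dz=(2\pi)^m(\Tr X)\,\Id,\qquad
\int_{\R^{2m}}|\Tr Xe^{i\xi\cdot R}|^2\,d\xi=(2\pi)^m\|X\|_2^2 ,
\end{equation}
where the first integral converges weakly. The second formula is Plancherel's identity.

\subsection{Schatten classes}
The space $\cS_p$ is uniformly convex for $1<p<\infty$ \cite{McC67}. Hence a weakly convergent sequence in $\cS_p$ converges in norm if its norms converge to the norm of the limit. If $T\ge0$ is trace class and $\Pi$ is an orthogonal projection, then $T-\Pi T\Pi=(\Id-\Pi)T+\Pi T(\Id-\Pi)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gentle}
\|T-\Pi T\Pi\|_1\le2(\Tr T)^{1/2}\big(\Tr T(\Id-\Pi)\big)^{1/2}.
\end{equation}

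\section{Exponential tilting of thermal states}\label{sec:tilt}

For a positive $\omega\in\cS_1$, write $L_\omega(t)=\Tr\omega e^{t\cdot R}$. We call $\omega$ \emph{regular} if $\Tr\omega e^{\delta N}<\infty$ for some $\delta>0$. In that case
$$
\|R_{b_1}\cdots R_{b_j}\omega^{1/2}\|_2^2\le2^j\Tr\omega(N+j)^j\le C^{j+1}j!,
$$
so the series
$$
\omega^{1/2}e^{\zeta\cdot R}:=\sum_{j\ge0}\frac1{j!}\big((\bar\zeta\cdot R)^j\omega^{1/2}\big)^*
$$
defines an entire $\cS_2$-valued function of $\zeta\in\C^{2m}$. For imaginary $\zeta$ it is the usual product with a Weyl operator. The function $\la\omega^{1/2},\omega^{1/2}e^{\zeta\cdot R}\ra$ is an entire extension of $L_\omega$, and
\begin{equation}\label{eq:gram}
\la\omega^{1/2}e^{\zeta\cdot R},\omega^{1/2}e^{\eta\cdot R}\ra=e^{i\eta\cdot\Omega\bar\zeta/2}L_\omega(\bar\zeta+\eta).
\end{equation}
Indeed, for imaginary $\zeta,\eta$ this is the Weyl relation, and both sides are entire in $(\bar\zeta,\eta)$. A direct computation gives
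\begin{equation}\label{eq:ell}
\overline{\ell(s)}+\ell(t)=\frac{s+t}2+i\Omega V_\beta(t-s),\qquad
\im\big(\ell(t)\cdot\Omega\overline{\ell(s)}\big)=s\cdot V_\beta t .
\end{equation}

\begin{lem}\label{lem:tilt}
Let $\beta\ge1$. For $t\in\R^{2m}$,
\begin{equation}\label{eq:shift}
\sigma^{1/2}e^{\ell(t)\cdot R}=W(Gt)\sigma^{1/2}.
\end{equation}
If $T\ge0$ is bounded, then $\omega=\sigma^{1/2}T\sigma^{1/2}$ is regular, and
\begin{align}
\la\sigma^{1/2}e^{\zeta\cdot R},T\sigma^{1/2}e^{\eta\cdot R}\ra&=e^{i\eta\cdot\Omega\bar\zeta/2}L_\omega(\bar\zeta+\eta),\label{eq:gramT}\\
\Tr T\sigma[Gt]&=L_\omega(t)e^{-t\cdot V_\beta t/2}.\label{eq:diag}
\end{align}
\end{lem}

\begin{proof}
Consider one mode, and put $\vartheta=\theta/\beta$ and $z=(t_1+it_2)/\sqrt2$. Then $V_\beta=v\,\Id_2$ and $G=g\,\Id_2$, where $v\pm\frac12=ge^{\pm\vartheta/2}$. Since $t\cdot R=za^*+\bar za$ and $i\Omega t\cdot R=za^*-\bar za$, we have
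$$
\ell(t)\cdot R=g\big(e^{\vartheta/2}za^*-e^{-\vartheta/2}\bar za\big).
$$
On finite combinations of Fock vectors, $\sigma^{1/2}a^*=e^{-\vartheta/2}a^*\sigma^{1/2}$ and $\sigma^{1/2}a=e^{\vartheta/2}a\sigma^{1/2}$. Summing over the modes, we get $\sigma^{1/2}(\ell(t)\cdot R)=(i\Omega Gt\cdot R)\sigma^{1/2}$. The exponential series then gives \eqref{eq:shift}.

The operator $\omega\le\|T\|\sigma$ is regular. The left sides of \eqref{eq:gram} and \eqref{eq:gramT} agree for imaginary $\zeta,\eta$, and hence everywhere. Finally, take $\zeta=\eta=\ell(t)$ in \eqref{eq:gramT}, take moduli, and use \eqref{eq:ell} and \eqref{eq:shift} to get \eqref{eq:diag}.
\end{proof}

By \eqref{eq:orth}, there is a constant $c_\beta>0$ with $\int\sigma[Gt]\,dt=c_\beta\,\Id$.

\begin{lem}\label{lem:trace}
For every positive $\omega\in\cS_1$ and every $\beta\ge1$,
\begin{equation}\label{eq:trace}
\sum_k\tau_k^{-1/\beta}\la k|\omega|k\ra=\frac1{c_\beta}\int_{\R^{2m}}L_\omega(t)e^{-t\cdot V_\beta t/2}\,dt .
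\end{equation}
If this quantity is finite, then it is the trace of a positive operator $T$ with $\omega=\sigma^{1/2}T\sigma^{1/2}$.
\end{lem}

\begin{proof}
Conjugating $\omega$ by $e^{i\phi N_j}$ rotates the $j$-th coordinate plane of $t$ and changes neither side. By Tonelli's theorem we may average over these rotations, and so assume that $\omega$ is diagonal. It then suffices to treat $\omega=|k\ra\la k|$. For this operator, \eqref{eq:trace} is the integral of \eqref{eq:diag}. If the sum is finite, then $Y=\sigma^{-1/2}\omega^{1/2}$ is Hilbert--Schmidt, and we take $T=YY^*$.
\end{proof}

If $L(t)\le Ce^{C|t|^2}$, then Lemma \ref{lem:trace} with large $\beta$ shows that $\rho$ is regular. Thus $L$ is entire and $L(i\xi)=\chi(\xi)$.

The distribution of $t\cdot R$ in $\rho_n$ is that of a normalized sum of $n$ independent copies of its distribution in $\rho$. Therefore $L_{\rho_n}(t)=L(t/\sqrt n)^n$, and \eqref{eq:diag} proves \eqref{eq:symbol} whenever a bounded $T_n$ exists.

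\begin{lem}\label{lem:integrable}
Let $\beta\ge1$, and let $T_n$ be as in \eqref{eq:def}.
\begin{enumerate}
\item If $T_n\in\cS_p$ with $1\le p<\infty$, then $\psi_\beta$ is continuous, vanishes at infinity, and $\int\psi_\beta^{np}<\infty$.
\item If $\int\psi_\beta^n<\infty$, then $T_n\in\cS_1$ and $\Tr T_n=c_\beta^{-1}\int\psi_\beta(t/\sqrt n)^n\,dt$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions in (1) follow from \eqref{eq:symbol}, since $T_n$ is compact. Jensen's inequality gives $(\Tr T_n\sigma[Gt])^p\le(\Tr\sigma)^{p-1}\Tr T_n^p\sigma[Gt]$, and the right side is integrable by \eqref{eq:orth}. Part (2) is Lemma \ref{lem:trace} for $\omega=\rho_n$.
\end{proof}

\part{CLT in R\'enyi divergence of finite order}

In this part $1<\alpha<\infty$, $\beta=\alpha/(\alpha-1)$, and $\lambda_k=\tau_k^{1/\alpha}$. Sections \ref{sec:tail} and \ref{sec:bulk} assume that
\begin{equation}\label{eq:hyp}
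\psi_\beta(t)<1\quad(t\ne0),\qquad \int\psi_\beta^p<\infty\quad\text{for some }0<p<\infty.
\end{equation}
By Lemma \ref{lem:integrable}, $T_n$ is then trace class for $n\ge p$. We only consider such $n$.

\section{Tail estimates}\label{sec:tail}

\begin{prop}\label{prop:tail}
Under \eqref{eq:hyp}, we have $\Tr T_n\le C$ and, for all $M\ge0$,
$$
\Tr T_n\one_{\{N>M\}}\le C\big(e^{-cM}+e^{-cn}\big).
$$
\end{prop}

\begin{proof}
Near the origin, $\log\psi_\beta(t)=-t\cdot(V_\beta-V)t/2+O(|t|^3)$, and $V_\beta-V$ is positive definite. Elsewhere $\psi_\beta$ is continuous, less than one, and vanishes at infinity. Thus $\psi_\beta(t)\le e^{-c\min(|t|^2,1)}$. Splitting the integral at $|t|=\sqrt n$, we get for $r\ge0$
\begin{equation}\label{eq:tailint}
\begin{split}
\int_{|t|\ge r}\psi_\beta(t/\sqrt n)^n\,dt&\le\int_{|t|\ge r}e^{-c|t|^2}dt+n^me^{-c(n-p)}\int\psi_\beta^p\\
&\le C\big(e^{-c'r^2}+e^{-c'n}\big).
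\end{split}
\end{equation}
The case $r=0$ bounds $\Tr T_n$.

For $r\ge1$, let $Y_r=c_\beta^{-1}\int_{|t|<r}\sigma[Gt]\,dt$. Then $0\le Y_r\le\Id$. This operator commutes with every $e^{i\phi N_j}$, so it is diagonal in the Fock basis. The Laplace transform of $\sigma[z]$ is $(\Tr\sigma)e^{t\cdot z+t\cdot V_\beta t/2}$. Lemma \ref{lem:trace}, with $2\beta$ in place of $\beta$, therefore gives
$$
\la k|\sigma[z]|k\ra\le C\tau_k^{1/(2\beta)}e^{C|z|^2}.
$$
Hence $\la k|Y_r|k\ra\le e^{Cr^2-c|k|}\le\frac12$ when $|k|>C_1r^2$, for a suitable $C_1$. This means that $\one_{\{N>C_1r^2\}}\le2(\Id-Y_r)$. By \eqref{eq:symbol},
$$
\Tr T_n\one_{\{N>C_1r^2\}}\le\frac2{c_\beta}\int_{|t|\ge r}\psi_\beta(t/\sqrt n)^n\,dt .
$$
Together with \eqref{eq:tailint}, this proves the claim for $M\ge C_1$. For $M<C_1$ it follows from $\Tr T_n\le C$.
\end{proof}

\section{Bulk estimate}\label{sec:bulk}

Near zero, write $\log L(\zeta)=\zeta\cdot V\zeta/2+\sum_{j\ge3}Q_j(\zeta)$, where $Q_j$ is homogeneous of degree $j$ and $|Q_j(\zeta)|\le(C|\zeta|)^j$. Define real polynomials $P_j$ and operators $\Delta_j$, $H_j$ by
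\begin{equation}\label{eq:Pj}
\exp\Big(\sum_{j\ge3}\varepsilon^{j-2}Q_j\Big)=\sum_{j\ge0}\varepsilon^jP_j,
\end{equation}
$$
\Delta_j=P_j(\partial_z)\tau[z]\big|_{z=0},\qquad H_j=\sigma^{-1/2}\Delta_j\sigma^{-1/2}.
$$
The characteristic function of $\Delta_j$ is $P_j(i\xi)e^{-\xi\cdot V\xi/2}$. Each $\Delta_j$ is Hermitian and is a finite sum of terms $X\tau Y$, where $X,Y$ are polynomials in $R$. Consequently there are constants $C_j$ such that
\begin{equation}\label{eq:band}
\la l|H_j|k\ra=0\ \text{ if }\max_i|k_i-l_i|>C_j,\qquad |\la l|H_j|k\ra|\le C_j(1+|k|)^{C_j}\lambda_k .
\end{equation}
In particular $H_j$ is bounded, and $H_0=\tau^{1/\alpha}$.

\begin{lem}\label{lem:HS}
For every $J\ge0$, $\ \big\|\rho_n-\sum_{j=0}^Jn^{-j/2}\Delta_j\big\|_2=O(n^{-(J+1)/2})$.
\end{lem}

\begin{proof}
Evaluated at $i\xi$, the left side of \eqref{eq:Pj} is holomorphic and bounded by $e$ on the disc $|\varepsilon|\le c(1+|\xi|)^{-3}$. For large $n$ and $|\xi|\le n^{1/7}$, Cauchy's estimates at $\varepsilon=n^{-1/2}$ give
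$$
\Big|\chi(\xi/\sqrt n)^n-e^{-\xi\cdot V\xi/2}\sum_{j=0}^Jn^{-j/2}P_j(i\xi)\Big|\le C\,\frac{(1+|\xi|)^{3J+3}}{n^{(J+1)/2}}\,e^{-\xi\cdot V\xi/2}.
$$
For $\xi\ne0$ we have $|\chi(\xi)|<1$, because $e^{i\xi\cdot R}$ has no eigenvector. Also $\chi$ vanishes at infinity. So $|\chi(\xi)|\le e^{-c\min(|\xi|^2,1)}$. Since $\chi\in L^2$,
$$
\int_{|\xi|>n^{1/7}}|\chi(\xi/\sqrt n)|^{2n}\,d\xi\le Cn^me^{-cn^{2/7}}.
$$
The Gaussian terms obey a bound of the same form on this region. Plancherel's identity finishes the proof.
\end{proof}

\begin{prop}\label{prop:bulk}
Assume \eqref{eq:hyp}. For every $B>0$ and all sufficiently large $J$,
$$
\Big\|T_n-\sum_{j=0}^Jn^{-j/2}H_j\Big\|_\infty=O(n^{-B}).
$$
\end{prop}

\begin{proof}
Let $\Pi=\one_{\{N\le a\log n\}}$. By \eqref{eq:gentle} and Proposition \ref{prop:tail}, $\|T_n-\Pi T_n\Pi\|_\infty=O(n^{-ca})$. By \eqref{eq:band}, $\|H_j-\Pi H_j\Pi\|_\infty=O(n^{-ca})$ for each $j$. Here $c$ is independent of $a$ and $j$, so we may fix $a$ with $ca\ge B$. Then $\|\Pi\sigma^{-1/2}\|_\infty^2\le Cn^{a'}$ for some $a'$, and Lemma \ref{lem:HS} gives
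$$
\Big\|\Pi\Big(T_n-\sum_{j=0}^Jn^{-j/2}H_j\Big)\Pi\Big\|_\infty=O\big(n^{a'-(J+1)/2}\big).
$$
It suffices to take $(J+1)/2\ge a'+B$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

Given condition (2), Lemma \ref{lem:integrable} and the inclusion $\cS_1\subset\cS_\alpha$ show that (1) is equivalent to the integrability of a power of $\psi_\beta$. So (1) and (2) together are equivalent to \eqref{eq:hyp}. By the Cushen--Hudson theorem, the Fock matrix elements of $T_n$ converge to those of $\tau^{1/\alpha}$.

\subsection{Sufficiency}
\begin{proof}
Assume \eqref{eq:hyp}, and let $\Pi=\one_{\{N\le M\}}$. This projection has finite rank, so $\Pi T_n\Pi\to\Pi\tau^{1/\alpha}\Pi$ in $\cS_1$. By \eqref{eq:gentle} and Proposition \ref{prop:tail}, $\limsup_n\|T_n-\tau^{1/\alpha}\|_1\le Ce^{-cM}$. Letting $M\to\infty$, we get $T_n\to\tau^{1/\alpha}$ in $\cS_1$. Hence $\|T_n\|_\alpha\to1$, which is the required convergence.

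Now let $\rho\ne\tau$ and $\varepsilon_n=n^{-(\nu-2)/2}$. Then $P_j=0$ for $0<j<\nu-2$, and $\Delta_{\nu-2}=\Delta$. Write $H=H_{\nu-2}$. For $\mu\ge0$ and $\lambda>0$, put
$$
b(\mu,\lambda)=\mu^\alpha-\lambda^\alpha-\alpha\lambda^{\alpha-1}(\mu-\lambda)=(\mu-\lambda)^2g(\mu,\lambda),
$$
where
$$
g(\mu,\lambda)=\alpha(\alpha-1)\int_0^1(1-s)\big((1-s)\lambda+s\mu\big)^{\alpha-2}ds .
$$
The function $g$ is continuous in $\mu$. For bounded $\mu$ and $\lambda$, we have $0\le b\le C(\mu+\lambda)$ and $0\le g\le C(1+\lambda^{\alpha-2})$. Since $\sum_k\lambda_k^{\alpha-1}\la k|T_n|k\ra=\Tr\rho_n=1=\sum_k\lambda_k^\alpha$,
\begin{equation}\label{eq:bregman}
\Tr T_n^\alpha-1=\sum_k\la k|b(T_n,\lambda_k)|k\ra=\sum_k\la y_{n,k},g(T_n,\lambda_k)y_{n,k}\ra,
\end{equation}
where $y_{n,k}=(T_n-\lambda_k)|k\ra$.

By Proposition \ref{prop:tail} and the bound on $b$, the terms with $|k|>a\log n$ contribute $o(\varepsilon_n^2)$ if $a$ is large. Fix such an $a$. The remaining terms have $\lambda_k\ge cn^{-a''}$ for some $a''$. Apply Proposition \ref{prop:bulk} with $B=a''+\nu$ and use \eqref{eq:band}. For $|k|\le a\log n$ this gives
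$$
\|y_{n,k}\|\le C\varepsilon_n(1+|k|)^C\lambda_k .
$$
For fixed $k$, it also gives $y_{n,k}/\varepsilon_n\to H|k\ra$, and $g(T_n,\lambda_k)\to g(\tau^{1/\alpha},\lambda_k)$ in norm. The sequence $(1+|k|)^{2C}(\lambda_k^2+\lambda_k^\alpha)$ is summable. Dominated convergence in \eqref{eq:bregman} yields
$$
\frac{\Tr T_n^\alpha-1}{\varepsilon_n^2}\longrightarrow\sum_{k,l}g(\lambda_l,\lambda_k)|\la l|H|k\ra|^2=\frac\alpha2\sum_{k,l}\frac{\lambda_k^{\alpha-1}-\lambda_l^{\alpha-1}}{\lambda_k-\lambda_l}|\la l|H|k\ra|^2,
$$
where the last step symmetrizes in $k$ and $l$. Now $D_\alpha(\rho_n\|\tau)=(\alpha-1)^{-1}\log\Tr T_n^\alpha$ and $\la l|H|k\ra=(\tau_k\tau_l)^{-1/(2\beta)}\la l|\Delta|k\ra$, which gives \eqref{eq:rate}. The limit is positive because $\Delta\ne0$.
\end{proof}

\subsection{Necessity}
\begin{proof}
Suppose that $D_\alpha(\rho_n\|\tau)\to0$. Then (1) holds, and $\|T_n\|_\alpha\to1=\|\tau^{1/\alpha}\|_\alpha$. Since the matrix elements converge, $T_n\to\tau^{1/\alpha}$ weakly in $\cS_\alpha$, and hence in norm. Fix $t\ne0$. By \eqref{eq:symbol}, H\"older's inequality and $\|\sigma\|_\beta=1$,
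$$
\psi_\beta(t)^n=\Tr T_n\sigma[\sqrt nGt]\le\|T_n-\tau^{1/\alpha}\|_\alpha+\Tr\tau^{1/\alpha}\sigma[\sqrt nGt]\longrightarrow0 .
$$
Thus $\psi_\beta(t)<1$, which is (2).
\end{proof}

\part{CLT in R\'enyi divergence of infinite order}

In this part $\beta=1$, so $\sigma=\tau$. We write
$$
M_n=e^{D_\infty(\rho_n\|\tau)}\in[1,\infty],\qquad X_t=W(Gt)\tau^{1/2}\in\cS_2 .
$$
The $X_t$ are unit vectors, and they tend weakly to zero as $|t|\to\infty$. Sections \ref{sec:kernel} and \ref{sec:bounds} assume \eqref{SG}. Then $\psi(\zeta)=L(\zeta)e^{-\zeta\cdot V\zeta/2}$ is entire. If $M_n<\infty$, then Lemma \ref{lem:tilt} and \eqref{eq:ell} give
\begin{equation}\label{eq:GammaT}
\Gamma(s,t)^n=|\la X_{\sqrt ns},T_nX_{\sqrt nt}\ra| .
\end{equation}

\section{Laplace transform estimates}\label{sec:kernel}

\subsection{The kernel of complex tilts}
The Hermitian form $(\zeta|\eta)=\bar\zeta\cdot(V-\frac i2\Omega)\eta$ on $\C^{2m}$ is positive definite, because $V>\frac12\Id$. Let $\|\zeta\|$ be its norm. Balls in $\C^{2m}$ refer to this norm, and Lebesgue measure $d\eta$ is normalized by $\int e^{-\|\eta\|^2}d\eta=1$. Define
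$$
e_\zeta=e^{-\zeta\cdot V\zeta/2-\|\zeta\|^2/2}\,\tau^{1/2}e^{\zeta\cdot R},\qquad
u_\zeta=e^{-\zeta\cdot V\zeta/2-\|\zeta\|^2/2}\,\rho^{1/2}e^{\zeta\cdot R}.
$$
By \eqref{eq:gram},
\begin{align*}
K_0(\zeta,\eta)&:=\la e_\zeta,e_\eta\ra=e^{(\zeta|\eta)-\|\zeta\|^2/2-\|\eta\|^2/2},\\
K(\zeta,\eta)&:=\la u_\zeta,u_\eta\ra=K_0(\zeta,\eta)\,\psi(\bar\zeta+\eta).
\end{align*}
Note that $|K_0(\zeta,\eta)|=e^{-\|\zeta-\eta\|^2/2}$ and $K(\zeta,\zeta)=\psi(2\re\zeta)\le1$. Hence $|K|\le1$. Taking $\zeta=t/2$ and $\eta=t/2+i\xi$, we obtain
\begin{equation}\label{eq:strip}
|\psi(t+i\xi)|\le e^{\xi\cdot V\xi/2}.
\end{equation}
By Cauchy's estimates, each derivative of $\psi$ is bounded on each strip $\{|\xi|\le r\}$.

The vectors $e_\zeta$ span a dense subspace of $\cS_2$. Indeed, if $X$ is orthogonal to all $e_{i\xi}$, then $X^*\tau^{1/2}=0$ by Plancherel's identity, so $X=0$. Their inner products are those of the normalized reproducing kernels of the Bargmann space \cite{Bar61}. It follows that the map $X\mapsto e^{\|\eta\|^2/2}\la X,e_\eta\ra$ is an antilinear isometry from $\cS_2$ onto the space of entire functions in $L^2(e^{-\|\eta\|^2}d\eta)$.

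Let $\cK_n$ be the positive integral operator on $L^2(\C^{2m},d\eta)$ with kernel $n^{2m}K(\zeta,\eta)^n$. Its norm, possibly infinite, is the supremum of its quadratic form over compactly supported unit vectors.

\begin{prop}\label{prop:norm}
We have $\|\cK_n\|=M_n$. Moreover, for every $\zeta$,
\begin{equation}\label{eq:L2}
n^{2m}\int|K(\zeta,\eta)|^{2n}\,d\eta\le M_n .
\end{equation}
\end{prop}

\begin{proof}
The kernel $K$ built from $\rho_n$ in place of $\rho$ is $K(\zeta/\sqrt n,\eta/\sqrt n)^n$. After a dilation we may therefore assume $n=1$.

If $M_1<\infty$, then $K(\zeta,\eta)=\la e_\zeta,T_1e_\eta\ra$ by \eqref{eq:gramT}. Thus $\cK_1=UT_1U^*$, where $(UX)(\zeta)=\la e_\zeta,X\ra$ is an isometry from $\cS_2$ into $L^2$. This gives $\|\cK_1\|=\|T_1\|=M_1$. It also gives
$$
\int|K(\zeta,\eta)|^2d\eta=\|T_1e_\zeta\|_2^2\le M_1K(\zeta,\zeta)\le M_1 .
$$

It remains to show that $C:=\|\cK_1\|<\infty$ implies $M_1<\infty$. By duality, $\int|\la X,u_\eta\ra|^2d\eta\le C\|X\|_2^2$ for all $X\in\cS_2$. The function $e^{\|\eta\|^2/2}\la X,u_\eta\ra$ is entire. So there is $Y\in\cS_2$ with $\|Y\|_2^2\le C\|X\|_2^2$ and $\la X,u_\eta\ra=\la Y,e_\eta\ra$ for all $\eta$. For imaginary $\eta$ this says that $X^*\rho^{1/2}$ and $Y^*\tau^{1/2}$ have the same characteristic function. They are therefore equal. Given a vector $f$, let $X$ be the projection onto the span of $\rho^{1/2}f$. Then $\|\rho^{1/2}f\|^2=\|Y^*\tau^{1/2}f\|^2\le C\|\tau^{1/2}f\|^2$, so $\rho\le C\tau$.
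\end{proof}

Let $\Theta_\zeta=|u_\zeta\ra\la u_\zeta|$, an operator on the Hilbert space $\cS_2$, and define the pseudometric $d(\zeta,\eta)=\|\Theta_\zeta-\Theta_\eta\|_2$. We have $\la\Theta_\zeta,\Theta_\eta\ra=|K(\zeta,\eta)|^2$ and $\|\Theta_\zeta\|_2\le1$. So $|K|^2$ is $1$-Lipschitz for $d$ in each variable, and
\begin{equation}\label{eq:d1}
d(\zeta,\eta)^2=K(\zeta,\zeta)^2+K(\eta,\eta)^2-2|K(\zeta,\eta)|^2\le2\big(1-|K(\zeta,\eta)|^2\big).
\end{equation}
Since $\psi$ is bounded and Lipschitz on strips, the equality in \eqref{eq:d1} also gives
\begin{equation}\label{eq:d2}
d(\zeta,\eta)^2\le C\|\zeta-\eta\| .
\end{equation}
In particular $|K|$ is uniformly continuous.

\begin{lem}\label{lem:KGamma}
We have $\Gamma(s,t)=|K(\ell(s),\ell(t))|$, and hence $\Gamma(s,t)^2\le\psi(s)\psi(t)$. Suppose that $|K(\zeta_j,\eta_j)|\to1$, and put $s_j=2\re\zeta_j$ and $t_j=2\re\eta_j$. Then
$$
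\Gamma(s_j,t_j)\to1,\qquad \eta_j-\zeta_j-\ell(t_j-s_j)\to0 .
$$
\end{lem}

\begin{proof}
Both $e_{\ell(t)}$ and $\tau^{1/2}e^{\ell(t)\cdot R}=X_t$ are unit vectors. So the scalar factor in the definitions of $e_{\ell(t)}$ and $u_{\ell(t)}$ has modulus one. The first claim now follows from \eqref{eq:gram} and \eqref{eq:ell}.

Given $\zeta,\eta$, put $s=2\re\zeta$ and $t=2\re\eta$, and define $h\in\R^{2m}$ by $\eta-\zeta-\ell(t-s)=2i\Omega Vh$. Then
$$
\bar\zeta+\eta=\overline{\ell(s-h)}+\ell(t+h),\qquad \eta-\zeta=\ell(t+h)-\ell(s-h)-h .
$$
For real $w$ we have $\re(h|\ell(w))=\frac12h\cdot Vw+\frac12h\cdot\Omega^2Vw=0$. Therefore
$$
|K(\zeta,\eta)|=\Gamma(s-h,t+h)\,e^{-h\cdot Vh/2}.
$$
If the left side tends to one, then $h\to0$ and $\Gamma(s-h,t+h)\to1$. Uniform continuity gives $\Gamma(s,t)\to1$.
\end{proof}

\subsection{Estimates at bounded distance}

\begin{lem}\label{lem:decay}
Assume \eqref{F}, \eqref{SG} and \eqref{C}. For every $r>0$ there is $c>0$ such that $|K(\zeta,\eta)|\le e^{-c\|\zeta-\eta\|^2}$ whenever $\|\zeta-\eta\|\le r$.
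\end{lem}

\begin{proof}
Uniformly in real $t$, Taylor's formula gives
$$
|\psi(t+i\xi)|^2=\psi(t)^2\big(1+\xi\cdot A''(t)\xi\big)+O(|\xi|^3)\qquad(\xi\to0),
$$
and $\psi^2A''$ is bounded. Given $\varepsilon>0$, condition \eqref{C} provides $\delta>0$ with $\|A''(t)\|\le\varepsilon$ whenever $A(t)\le\delta$. When $A(t)>\delta$, the right side is less than one for small $\xi$. Hence $\sup_t|\psi(t+i\xi)|\le1+o(|\xi|^2)$. Since $\im(\bar\zeta+\eta)=\im(\eta-\zeta)$, we get $|K(\zeta,\eta)|\le e^{-\|\zeta-\eta\|^2/4}$ for $\|\zeta-\eta\|\le r_0$, with some $r_0>0$.

It remains to show that $|K|$ is bounded away from one on $r_0\le\|\zeta-\eta\|\le r$. Otherwise Lemma \ref{lem:KGamma} gives sequences with $\Gamma(s_j,t_j)\to1$ and $t_j-s_j\to w\ne0$. Then $\psi(s_j)$ and $\psi(t_j)$ also tend to one. Along a subsequence, the uniformly bounded operators $T_{n_0}[-\sqrt{n_0}Gs_j]$ converge weakly to some $T\ge0$. Put $U=W(\sqrt{n_0}Gw)$. Passing to the limit in \eqref{eq:GammaT}, we find
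$$
\la\tau^{1/2},T\tau^{1/2}\ra=\la U\tau^{1/2},TU\tau^{1/2}\ra=|\la\tau^{1/2},TU\tau^{1/2}\ra|=1 .
$$
This is equality in the Cauchy--Schwarz inequality, so $T^{1/2}(U-\lambda)\tau^{1/2}=0$ for some $\lambda\in\C$. As $\tau^{1/2}$ has dense range, $(U^*-\bar\lambda)T^{1/2}=0$. But $U^*$ has no eigenvector. Thus $T=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:flat}
Assume \eqref{SG} and \eqref{C}. Let $(t_n)$ be any sequence in $\R^{2m}$, and put $f_n(w)=\psi(t_n+w/\sqrt n)^n$ for $w\in\C^{2m}$. Every subsequence of $(f_n)$ has a further subsequence that converges locally uniformly to a constant in $[0,1]$.
\end{lem}

\begin{proof}
By \eqref{eq:strip}, $|f_n(w)|\le e^{\im w\cdot V\im w/2}$. So Montel's theorem provides a subsequence with an entire limit $f$, and $0\le f\le1$ on $\R^{2m}$. Suppose $f\not\equiv0$. Then $f$ is bounded away from zero on some real ball. For $w$ in this ball, $nA(t_n+w/\sqrt n)$ stays bounded along the subsequence. By \eqref{C},
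$$
(\log f_n)''(w)=-A''(t_n+w/\sqrt n)\to0 .
$$
Thus $\log f$ is affine on the ball, and by analyticity $f(w)=e^{a+b\cdot w}$ everywhere, with real $a$ and $b$. Since $f\le1$ on $\R^{2m}$, we have $b=0$.
\end{proof}

\begin{prop}\label{prop:local}
Assume \eqref{F}, \eqref{SG} and \eqref{C}, and fix $r>0$. Then $\|\one_B\cK_n\one_B\|\le1+o(1)$, uniformly over all balls $B$ of radius $r$.
\end{prop}

\begin{proof}
Proposition \ref{prop:norm} for $\rho=\tau$ shows that the kernel $n^{2m}K_0^n$ has norm one. So the kernel
$$
n^{2m}\,\psi(2\re\zeta)^{n/2}K_0(\zeta,\eta)^n\,\psi(2\re\eta)^{n/2}
$$
has norm at most one. Its difference from the kernel of $\cK_n$ is Hermitian. By Schur's test, it suffices to show that the modulus of this difference, integrated over $\|\eta-\zeta_n\|\le2r$, tends to zero for every sequence $(\zeta_n)$. Put $t_n=2\re\zeta_n$ and $\eta=\zeta_n+w/\sqrt n$. The integral becomes
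$$
\int_{\|w\|\le2r\sqrt n}e^{-\|w\|^2/2}\,\big|f_n(w)-f_n(0)^{1/2}f_n(2\re w)^{1/2}\big|\,dw .
$$
The integrand tends to zero pointwise by Lemma \ref{lem:flat}. It is at most $e^{-c\|w\|^2}+e^{-\|w\|^2/2}$ by Lemma \ref{lem:decay}. Dominated convergence applies.
\end{proof}

\section{Lower and upper bounds for the operator ratio}\label{sec:bounds}

\begin{lem}\label{lem:gram}
Let $T\ge0$ be bounded, and let $Y_j^1,\dots,Y_j^q$ be unit vectors in $\cS_2$. Suppose that, as $j\to\infty$, $\la Y_j^a,Y_j^b\ra\to0$ for $a\ne b$ and $|\la Y^a_j,TY^b_j\ra|\to1$ for all $a,b$. Then $\|T\|\ge q$. Consequently, under \eqref{SG},
\begin{equation}\label{eq:lower}
M_n\ge\kappa\qquad\text{for all }n .
\end{equation}
\end{lem}

\begin{proof}
The matrix $Z_j=(\la Y_j^a,TY_j^b\ra)_{a,b}$ is positive semidefinite, so $\|Z_j\|\ge\Tr Z_j^2/\Tr Z_j\to q$. The vectors are asymptotically orthonormal, so $\|Z_j\|\le(1+o(1))\|T\|$. For \eqref{eq:lower} we may assume $M_n<\infty$. Take sequences as in \eqref{eq:kappa}, put $T=T_n$ and $Y_j^a=X_{\sqrt nt_j^a}$, and use \eqref{eq:GammaT}.
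\end{proof}

In particular, \eqref{F} and \eqref{SG} imply $\kappa<\infty$.

\begin{lem}\label{lem:partition}
Assume \eqref{F} and \eqref{SG}. There are $r,C<\infty$ and countably many measurable functions $\gamma_i\ge0$ on $\C^{2m}$ with the following properties. Each $\gamma_i$ vanishes outside a union of $\kappa$ balls of radius $r$, we have $\sum_i\gamma_i^2\le1$, and for all $\zeta,\eta$,
\begin{equation}\label{eq:partition}
0\le1-\sum_i\gamma_i(\zeta)\gamma_i(\eta)\le C\big(1-|K(\zeta,\eta)|^2\big).
\end{equation}
\end{lem}

\begin{proof}
We first claim that there are $\delta\in(0,1)$ and $r<\infty$ such that every set $E$ with $|K|^2\ge1-\delta$ on $E\times E$ is covered by $\kappa$ balls of radius $r$. Otherwise, for each $j$, a greedy choice gives $\kappa+1$ points at mutual distance at least $j$, with $|K|^2\ge1-1/j$ for all pairs. By Lemma \ref{lem:KGamma}, twice their real parts satisfy \eqref{eq:kappa} with $q=\kappa+1$. This is impossible, and the claim follows.

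Put $\varepsilon=\delta/8$ and $\Lambda=\{\zeta:K(\zeta,\zeta)^2\ge1-\delta/2\}$. For $\zeta\in\Lambda$, let $E(\zeta)=\{\eta\in\Lambda:d(\zeta,\eta)<2\varepsilon\}$. If $\eta,\eta'\in E(\zeta)$, then
$$
|K(\eta,\eta')|^2\ge K(\eta,\eta)^2-d(\eta,\eta')\ge1-\delta .
$$
So $E(\zeta)$ is covered by $\kappa$ balls of radius $r$.

Let $\{\zeta_i\}$ be a maximal subset of $\Lambda$ with mutual $d$-distances at least $\varepsilon$. By \eqref{eq:d2}, these points are also uniformly separated in norm. Hence they are countable, and each $E(\zeta)$ contains at most $C$ of them. On $\Lambda$, define
$$
\varphi_i=\big(2\varepsilon-d(\cdot,\zeta_i)\big)_+,\qquad \gamma_i=\varphi_i\Big/\Big(\sum_j\varphi_j^2\Big)^{1/2},
$$
and set $\gamma_i=0$ off $\Lambda$. Then $\gamma_i$ vanishes outside $E(\zeta_i)$. At each point of $\Lambda$, at most $C$ of the $\varphi_i$ are nonzero, and by maximality one of them is at least $\varepsilon$. So $\gamma=(\gamma_i)$ is a Lipschitz map from $(\Lambda,d)$ to the unit sphere of $\ell^2$. For $\zeta,\eta\in\Lambda$,
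$$
1-\sum_i\gamma_i(\zeta)\gamma_i(\eta)=\tfrac12\|\gamma(\zeta)-\gamma(\eta)\|_{\ell^2}^2\le Cd(\zeta,\eta)^2,
$$
and \eqref{eq:partition} follows from \eqref{eq:d1}. If $\zeta$ or $\eta$ is outside $\Lambda$, then the sum is zero and $|K(\zeta,\eta)|^2\le(1-\delta/2)^{1/2}$. So \eqref{eq:partition} holds there too, after increasing $C$.
\end{proof}

\begin{prop}\label{prop:upper}
Under \eqref{F}, \eqref{SG} and \eqref{C}, $\ \limsup_{n\to\infty}M_n\le\kappa$.
\end{prop}

\begin{proof}
For $n\ge2n_0$ we have $|K|^n\le|K|^{2n_0}$. Thus Schur's test and Proposition \ref{prop:norm} give $M_n<\infty$ for these $n$. With $\gamma_i$ from Lemma \ref{lem:partition}, write
$$
\cK_n=\sum_i\gamma_i\cK_n\gamma_i+\mathcal E_n .
$$

\textbf{(1) The localized terms.} Suppose that $f\in L^2$ vanishes outside a union of $\kappa$ balls of radius $r$. Write $f=f_1+\dots+f_\kappa$, where the $f_a$ live on disjoint sets, each contained in one ball. Since $\cK_n\ge0$, Proposition \ref{prop:local} gives
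$$
\la f,\cK_nf\ra^{1/2}\le\sum_a\la f_a,\cK_nf_a\ra^{1/2}\le(1+o(1))\sum_a\|f_a\|\le(1+o(1))\sqrt\kappa\,\|f\|,
$$
uniformly in $f$ and in the balls. For an arbitrary $f\in L^2$, apply this to each $\gamma_if$ and use $\sum_i\gamma_i^2\le1$. We obtain $\|\sum_i\gamma_i\cK_n\gamma_i\|\le\kappa+o(1)$.

\textbf{(2) The error term.} Let $n\ge8n_0$ and $n'=\lfloor n/4\rfloor$. We have $x^{n/4}(1-x)\le4/n$ on $[0,1]$. By \eqref{eq:partition}, the kernel of $\mathcal E_n$ therefore has modulus at most
$$
Cn^{2m}|K|^n\big(1-|K|^2\big)\le\frac{4C}n\,n^{2m}|K|^{2n'} .
$$
Schur's test and \eqref{eq:L2} give $\|\mathcal E_n\|\le CM_{n'}/n$.

Combining the two estimates, we get
$$
M_n\le\kappa+o(1)+\frac CnM_{\lfloor n/4\rfloor}.
$$
For large $n$ the right side is at most $\kappa+1+\frac12M_{\lfloor n/4\rfloor}$. By induction, $(M_n)_{n\ge2n_0}$ is bounded. The last term in the display thus tends to zero.
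\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}

Under \eqref{SG}, if $\Gamma(s_j,t_j)\to1$, then $\Gamma(s_j,s_j)=\psi(s_j)$ and $\Gamma(t_j,t_j)=\psi(t_j)$ also tend to one. So \eqref{D} is equivalent to $\kappa=1$.

\subsection{Sufficiency}
\begin{proof}
Assume \eqref{F}, \eqref{SG} and \eqref{C}. The bound \eqref{eq:lower} and Proposition \ref{prop:upper} give $\kappa<\infty$ and \eqref{eq:limit}. If \eqref{D} also holds, then the limit is zero.
\end{proof}

\subsection{Necessity}
\begin{proof}
Suppose that $M_n\to1$. Then \eqref{F} holds. By \eqref{eq:symbol}, $\psi(t)^n\le M_n$ for large $n$, which gives \eqref{SG}. By \eqref{eq:lower} we have $\kappa=1$, which gives \eqref{D}.

To prove \eqref{C}, let $A(t_j)\to0$. Choose $n_j\to\infty$ so slowly that $n_jA(t_j)\to0$, and put $T_j'=T_{n_j}[-\sqrt{n_j}Gt_j]$. The operators $M_{n_j}\Id-T_j'$ are positive and uniformly bounded, and
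$$
\Tr\tau\big(M_{n_j}\Id-T_j'\big)=M_{n_j}-e^{-n_jA(t_j)}\to0 .
$$
Every $\tau_k$ is positive, so their diagonal entries tend to zero. By positivity, all their entries do. Thus $T_j'\to\Id$ weakly. For real $w$, it follows that
$$
f_j(w):=\psi(t_j+w/\sqrt{n_j})^{n_j}=\Tr T_j'\,\tau[Gw]\to1 .
$$
By \eqref{eq:strip} and Vitali's theorem, $f_j\to1$ locally uniformly on $\C^{2m}$. Hence $A''(t_j)=-(\log f_j)''(0)\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

\subsection{Construction of the state}
Let $m=1$ and $\tau=2^{-N-1}$, so that $V=\frac32\Id$ and $G=\sqrt2\,\Id$. For a bounded Hermitian operator $T$, put
$$
\psi_T(t)=\la X_t,TX_t\ra .
$$
By Lemma \ref{lem:tilt} and linearity, this is $e^{-3|t|^2/4}$ times the Laplace transform of $\tau^{1/2}T\tau^{1/2}$. It is entire, and the argument for \eqref{eq:strip} gives
\begin{equation}\label{eq:stripT}
|\psi_T(t+i\xi)|\le\|T\|e^{3|\xi|^2/4}.
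\end{equation}
We shall take $\rho=\tau^{1/2}T\tau^{1/2}$ with $T=T_0+B-E$.

\textbf{The central part $T_0$.} Let $\mathcal H_3$ be the span of $|0\ra,\dots,|3\ra$, and put $z=(t_1+it_2)/\sqrt2$. If $Y$ is Hermitian and supported on $\mathcal H_3$, normal ordering gives
\begin{equation}\label{eq:poly}
\psi_Y(t)=e^{-|z|^2}\sum_{i,j=0}^3\frac{z^i\bar z^j}{i!\,j!}\Tr\big(\tau^{1/2}Y\tau^{1/2}a^{*i}a^j\big).
\end{equation}
The map $Y\mapsto e^{|z|^2}\psi_Y$ is injective. By counting dimensions, its range consists of all real-valued polynomials of degree at most three in each of $z$ and $\bar z$. Define $T_0$ by
$$
\tau^{1/2}T_0\tau^{1/2}=\sum_{k=0}^3\binom3k\Big(\frac13\Big)^k\Big(\frac23\Big)^{3-k}|k\ra\la k| .
$$
Then $T_0$ is positive definite on $\mathcal H_3$, and for some $c_0>0$,
\begin{equation}\label{eq:central}
\psi_{T_0}(t)=e^{-|z|^2}\Big(1+|z|^2+\frac{|z|^4}6+\frac{|z|^6}{162}\Big)\le1-c_0\min(|t|^4,1).
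\end{equation}

\textbf{The remote part $B$.} Let $b$ be large. For integers $j,l\ge1$, put
$$
j(l)=\lceil l/q\rceil,\qquad I_l=[bl^2,\ bl^2+j(l)],\qquad w_j=1-\frac1{2j}.
$$
The intervals come in groups of $q$ of equal length, and $\dist(I_l,I_{l'})\ge b\max(l,l')$ for $l\ne l'$. On $L^2(\R)$, define
$$
(S_lf)(x)=\one_{[0,j(l)]}(x)f(x+bl^2),\qquad F_j=w_j\sum_{l:\,j(l)=j}S_l,\qquad B=\sum_{j\ge1}F_j^*F_j .
$$
The operators $F_j^*F_j$ act on mutually orthogonal subspaces, and $F_jF_j^*=qw_j^2\one_{[0,j]}$. Hence $0\le B\le q\,\Id$.

Put $x=\sqrt2\,t_1$. The position distribution in the state $\tau[Gt]$ is the normal law $\mu_t$ with mean $x$ and variance $3/2$. Thus
$$
\|S_lX_t\|_2=\mu_t(I_l)^{1/2}\le e^{-\dist(x,I_l)^2/6}.
$$
Let $l_0=l_0(t)$ be the index of an interval nearest to $x$. For $l\ne l_0$ we have $\dist(x,I_l)\ge b\max(l,l_0)/2$. So, for large $b$,
\begin{equation}\label{eq:others}
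\sum_{l\ne l_0}\|S_lX_t\|_2\le\sum_{l\ge1}e^{-b^2(l^2+l_0^2)/48}\le e^{-b^2l_0^2/48}.
\end{equation}
Now $\psi_B(t)^{1/2}$ is the norm of $(F_jX_t)_{j\ge1}$ in the direct sum of copies of $\cS_2$. The triangle inequality gives
\begin{equation}\label{eq:remote}
\big|\psi_B(t)^{1/2}-w_{j(l_0)}\,\mu_t(I_{l_0})^{1/2}\big|\le e^{-b^2l_0^2/48}.
\end{equation}

\textbf{The correction $E$.} By \eqref{eq:remote}, $\sup_{x\le b/2}\psi_B(t)\to0$ as $b\to\infty$. By \eqref{eq:stripT} and Vitali's theorem, all derivatives of $\psi_B$ then tend to zero locally uniformly. Using \eqref{eq:poly}, choose a Hermitian $E$ supported on $\mathcal H_3$ such that $e^{|z|^2}\psi_E$ is the Taylor polynomial of degree three of $e^{|z|^2}\psi_B$ at the origin. As $b\to\infty$, we have $E\to0$ and
\begin{equation}\label{eq:jet}
|\psi_B(t)-\psi_E(t)|\le o(1)\,|t|^4\qquad(|t|\le1).
\end{equation}
For large $b$ the operator $T_0-E$ is positive, so $T=T_0+B-E$ is positive and bounded. Also $\psi_T(t)=1+O(|t|^4)$. Therefore $\rho=\tau^{1/2}T\tau^{1/2}$ has trace one, mean zero and covariance $V$. It satisfies $\psi=\psi_T$ and $D_\infty(\rho\|\tau)<\infty$.

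\subsection{Strict sub-Gaussian inequality}
\begin{proof}
Suppose first that $x\le b/2$. For large $b$, \eqref{eq:central}, \eqref{eq:jet} and the uniform smallness of $\psi_B$ and $\psi_E$ on this region give
\begin{equation}\label{eq:near}
\psi(t)\le1-\tfrac12c_0\min(|t|^4,1).
\end{equation}
Suppose next that $x>b/2$. Then $x\ge bl_0^2/4$. For large $b$, \eqref{eq:poly} gives $\psi_{T_0-E}(t)\le Ce^{-|t|^2/4}\le1/(8l_0)$, with $C$ independent of $b$. Since $j(l_0)\le l_0$, \eqref{eq:remote} gives $\psi_B(t)\le1-1/(4l_0)$. Hence
\begin{equation}\label{eq:far}
\psi(t)\le1-\frac1{8l_0}.
\end{equation}
We now fix $b$ large enough for all these estimates. Then $\psi(t)<1$ for every $t\ne0$.
\end{proof}

\subsection{Curvature condition}
\begin{proof}
Let $t$ run through a sequence along which $\psi(t)\to1$. By \eqref{eq:near} and \eqref{eq:far}, we may pass to a subsequence on which either $t\to0$ or $l_0(t)\to\infty$. In the first case $A''(t)\to A''(0)=0$.

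In the second case $\psi_{T_0-E}(t)\to0$, so \eqref{eq:remote} forces $\mu_t(I_{l_0})\to1$. The distance from $x$ to the complement of $I_{l_0}$ therefore tends to infinity. The same holds with $t+w$ in place of $t$, for any fixed real $w$. By \eqref{eq:remote} again, $\psi(t+w)\to1$. Vitali's theorem and \eqref{eq:stripT} now show that the first two derivatives of $\psi$ at $t$ tend to zero. Hence $A''(t)\to0$.
\end{proof}

\subsection{The coherence number}
\begin{proof}
For each of the $q$ indices $l$ with $j(l)=j$, put $t^l=(bl^2+j/2,\,0)/\sqrt2$. The mutual distances of these points tend to infinity with $j$. The vector
$$
S_lX_{t^l}=\one_{[0,j]}\,W\big((j/2,0)\big)\,\tau^{1/2}
$$
is the same for all $q$ indices, and its norm tends to one. By \eqref{eq:others}, $\la X_{t^l},BX_{t^{l'}}\ra\to1$ for any two of the indices, equal or not. The operator $T_0-E$ has finite rank, so $\|(T_0-E)X_t\|_2\to0$ as $|t|\to\infty$. By \eqref{eq:GammaT}, $\Gamma(t^l,t^{l'})\to1$. Thus $\kappa\ge q$.

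Conversely, take $q'\ge2$ sequences satisfying \eqref{eq:kappa}. Since $X_t\to0$ weakly, $\Gamma(s,t)\to0$ when $s$ stays bounded and $|t|\to\infty$. So all the sequences tend to infinity, and the contribution of $T_0-E$ to \eqref{eq:GammaT} vanishes in the limit. Lemma \ref{lem:gram}, applied to $B$, gives $q'\le\|B\|\le q$.

Hence $\kappa=q$, and \eqref{eq:limit} gives $D_\infty(\rho_n\|\tau)\to\log q$.
\end{proof}

\end{document}
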